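\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\bf The Minimum Number of Rounds for Sorting with Disjoint $k$-Sorters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ranking game with $n$ items and heats of size $k$ is played by Paul
and Carole. In every round Paul partitions the items into heats of at
most $k$ items, and Carole reports the order within each heat. Paul
wants to find the order of all the items in as few rounds as possible.
This is the minimum-delay sorting problem with $k$-sorters in place of
comparators. For large $k$, counting shows that about $\log_k n$ rounds
are needed, and Chv\'atal's sorting network shows that about
$48\log_k n$ are enough. We determine the correct constant whenever
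$(\log n)^{\omega(1)}\le k\le n^{o(1)}$. The optimal number of rounds
is $(2+o(1))\log_k n$ for deterministic strategies, and
$(4/3+o(1))\log_k n$ for randomized strategies. The lower bounds
require only that $k$ and $\log_k n$ tend to infinity. For each fixed
number of rounds we also find the exact exponent of the accuracy with
which a randomized strategy can order half of the items.
\end{abstract}

\section{Introduction}

We study a game between two players, which we call the {\em ranking
game}. There are $n$ items, carrying a linear order that Paul does not
know. A round begins with Paul partitioning the items into sets of size
at most $k$, called {\em heats}. It ends with Carole announcing the
order of the items within each heat. Paul may use all earlier results
when he forms the heats, but an item can run in only one heat per
round. He wins as soon as he can name the order of all $n$ items. We
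may think of Paul as organizing a meet at which any number of races can
be held simultaneously, each on a track with $k$ lanes. Our main
results, Theorems \ref{thm:det} and \ref{thm:rand} in Section
\ref{sec:format}, give the asymptotic length of the game for large $k$,
first when Carole answers as an adversary, and then when she fixes the
order in advance and Paul may toss coins. (The names of the players are
borrowed from Spencer's work on search games.)

The game combines two topics from Knuth \cite[Section 5.3.4]{K98}. One
is sorting in the fewest stages of simultaneous disjoint comparisons,
which is the case $k=2$. The other is sorting with modules, called
{\em $k$-sorters}, which order $k$ items at once (Exercise 54 of that
section). Most earlier work concerns {\em sorting networks}, in which
the wiring of the modules is fixed beforehand. Ajtai, Koml\'os and
Szemer\'edi \cite{AKS83} constructed networks of depth $O(\log n)$ for
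$k=2$, and Chv\'atal \cite{C92}, following a later proposal of theirs,
obtained depth $O(\log_k n)$ in general. Dobrokhotova-Maikova,
Kozachinskiy and Podolskii \cite{DKP23} proved that a network needs
depth $2\log_k n-O(1)$. Their proof uses the fixed wiring and does not
apply to adaptive play. Leighton and Plaxton \cite{LP98} studied
networks that sort almost every input. Adaptive sorting with
$k$-sorters was considered by Beigel and Gill \cite{BG90}, who count
heats rather than rounds, and by Gelles, Lotker and Mallmann-Trenn
\cite{GLM24}, who let an item run in many heats in the same round.

A heat can reveal about $\log k$ bits for each of its members, so one
might expect $\log_k n$ rounds to be nearly enough. The obstacle is
that a heat locates its members accurately only relative to one
another. Until the next round has been played, a whole heat, or a long
stretch of one, can slide past the other items without contradicting
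any result. The constants $2$ and $4/3$ measure how far it can slide.
An adversary leaves enough room to move whole heats. In a random order
there are occasional close finishes which obstruct the motion, and Paul
can take advantage of them.

Section \ref{sec:format} sets up the notation and states the results.
Sections \ref{sec:shift} and \ref{sec:det} treat the adversarial game,
giving strategies for Carole and Paul respectively. Section
\ref{sec:crowd} proves the lower bound for the randomized game, and
Section \ref{sec:rand} gives a strategy that matches it. We end in
Section \ref{sec:fixed} with the exact exponents for a fixed number of
rounds and with the cases that remain open.

\section{The poset game format\label{sec:format}}

Two items have {\em met} if they have run in a common heat. The results
announced so far generate a partial order, whose linear extensions we
call the {\em consistent} orders. Carole must always leave at least one
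consistent order. Two items which are adjacent in a consistent order
and have not met can be interchanged. Thus the order is determined
only when all $n-1$ adjacent pairs have met.

\begin{defn}
(i) $T_k(n)$ is the least $r$ for which Paul has a deterministic
strategy that leaves a single consistent order after $r$ rounds,
however Carole answers.\\
(ii) $R_k(n)$ is the least $r$ for which Paul has a randomized strategy
that, for every order fixed in advance, names this order after $r$
rounds with probability at least $2/3$.
\end{defn}

Only rounds are counted, and Paul's computations are unrestricted. A
round has at most $k^n$ outcomes, so both quantities are at least
$\log_k n-O(1)$. We know of no earlier lower bound with a larger
leading constant as $k\to\infty$. A sorting network is a strategy for
Paul, and the best published upper bound of which we are aware is the
following result of \cite{C92}.

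\begin{thm}[Chv\'atal]
For $n\ge k$ there is a sorting network of $k$-sorters with $n$ inputs
and depth at most $(48+o(1))\log_k n+115$, where $o(1)\to0$ as
$k\to\infty$.
\end{thm}

We write $L:=\lceil\log_2 n\rceil$ throughout. Our two main theorems
close the gap between $1$ and $48$.

\begin{thm}\label{thm:det}
For all $n,k\ge2$,
$$T_k(n)\ \ge\ \frac{2\log n}{\log(1600k)}-2.$$
If $n$ is sufficiently large and $L^{25}\le k\le n$, then
$$T_k(n)\ \le\ \frac{2\log n}{\log(k/L^4)}+5.$$
\end{thm}

\begin{thm}\label{thm:rand}
There is an absolute constant $C$ such that for all $n,k\ge2$,
$$R_k(n)\ \ge\ \frac43\cdot\frac{\log n}{\log(Ck\ln 4k)}-2.$$
If $n$ is sufficiently large and $L^{25}\le k\le n$, then
$$R_k(n)\ \le\ \frac43\cdot\frac{\log n}{\log(k/L^7)}+4,$$
and the strategy giving this bound fails with probability at most
$1/n$.
\end{thm}

\begin{cor}
If $n\to\infty$ and $(\log n)^{\omega(1)}\le k\le n^{o(1)}$, then
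$$T_k(n)=(2+o(1))\log_k n\qquad\mbox{and}\qquad
R_k(n)=\left(\tfrac43+o(1)\right)\log_k n.$$
If $\exp(\sqrt{\ln n\ln\ln n})\le k\le n$, then $T_k(n)$ and $R_k(n)$
are within an absolute constant of $2\log_k n$ and $\frac43\log_k n$,
respectively.
\end{cor}

We need a way to describe partial progress. If $F$ is a set of items,
the {\em $F$-rank} of $i\in F$ is its rank in the true order restricted
to $F$. A {\em list} of $F$ is any arrangement of $F$ in places
$1,\ldots,|F|$. The list has {\em error $d$} if it puts in the right
order every two items whose $F$-ranks differ by more than $d$. In that
case the place of each item is within $d$ of its $F$-rank, and the
induced list of any subset of $F$ also has error $d$. Both of Paul's
strategies end with the following standard step, which is also the last
step of Leighton's columnsort \cite{L85}.

\begin{lem}\label{lem:finish}
Let $d$ be a positive integer with $4d\le k$. If Paul has a list of all
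the items in which each is within $d$ places of its rank, then he can
find the order in two more rounds.
\end{lem}
\begin{proof}
Cut the places into consecutive blocks of length $2d$. In the first
round sort the unions of blocks $(1,2),(3,4),\ldots$, and in the second
sort the unions of blocks $(2,3),(4,5),\ldots$. Fix $\tau$, and label
the $\tau$ smallest items $0$ and the others $1$. Initially the labels
are correct outside the places $\tau-d+1,\ldots,\tau+d$, and sorting a
set of consecutive places preserves this. These places lie in two
consecutive blocks, so one of the two rounds puts the labels in order,
and they then stay in order. This holds for every $\tau$.
\end{proof}

The randomized game is governed by the sequence
\begin{equation}\label{eqn:gamma}
\gamma_0=0,\quad\gamma_1=1,\quad\gamma_2=\frac32,\qquad
\gamma_{t+1}=1+\frac{2\gamma_t+\gamma_{t-1}}3\quad(t\ge2).
\end{equation}
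For $t\ge1$ we have
$\gamma_t=\frac{3t}4+\frac1{16}+\frac3{16}(-\frac13)^{t-1}$, and
therefore
\begin{equation}\label{eqn:gammaBounds}
\frac{3t}4\le\gamma_t\le\frac{3t+1}4,\qquad
\frac12\le\gamma_{t+1}-\gamma_t\le\frac56\qquad(t\ge1).
\end{equation}
We use the Chernoff--Bernstein bounds and the Lov\'asz Local Lemma
without further reference.

\section{Carole's shifting strategy\label{sec:shift}}

Carole keeps a provisional position on the real line for each item.
Before answering a round, she translates each heat of the previous
round as a rigid body. This does not affect the results of that round,
so the size of the translation is limited only by the round before it.

\begin{lem}[Shifting bound]\label{lem:shift}
Let $m=\lceil4\sqrt k\,\rceil$ and $q=8m$. If $T_k(n)\le r$, then
$n\le q^{r+2}$.
\end{lem}
\begin{proof}
Put $g_t=q^{-t}$ for every integer $t$. All positions are initially
$0$, and we regard the heats of round $0$ as singletons. After seeing
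the heats of round $t$, Carole will move the items to the right so that
\begin{enumerate}
\item[(a)] each item moves by at most $g_{t-2}/4$;
\item[(b)] the moves of two items in the same heat of round $t-1$
differ by at most $g_{t-1}/4$;
\item[(c)] any two items in the same heat of round $t$ end at distance
at least $g_t$.
\end{enumerate}
She then answers according to the new positions.

Call the heats of rounds $t-1$ and $t$ {\em old} and {\em new}. Cut the
line into half-open cells of length $\lambda=g_{t-1}/8=mg_t$, and
translate each old heat by an independent uniform amount in
$[0,q\lambda]$. Call a new heat {\em bad} if some cell now contains
$m+1$ of its members. By (c) for round $t-1$, such members come from
distinct old heats. Hence a given new heat is bad with probability at
most
$$\binom k{m+1}q^{-m}\ \le\ k\left(\frac{ek}{mq}\right)^m
\ \le\ k\left(\frac e{128}\right)^m\ \le\ ke^{-12\sqrt k}.$$
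This event depends on at most $k$ of the translations, each of which
affects at most $k$ new heats. Since $ek^3e^{-12\sqrt k}<1$, the Local
Lemma provides translations for which no new heat is bad. Carole uses
these. Then, for each new heat and each cell
$[j\lambda,(j+1)\lambda)$, she moves the members in that cell to
distinct points of $(j+1)\lambda+g_t\{0,\ldots,m-1\}$. This second move
has length at most $2\lambda=g_{t-1}/4$, and (a)--(c) follow.

Suppose two items meet in round $s$. By (a) and (b), the difference of
their positions later changes by at most
$g_s/4+\sum_{t\ge s+2}g_{t-2}/4\le3g_s/4$. So they keep their order and
remain at least $g_s/4$ apart. The positions after round $r$, with ties
broken arbitrarily, therefore give a consistent order. By (a) they lie
in $[0,q/2]$. If Paul has won, all adjacent pairs have met, and so
$(n-1)g_r/4\le q/2$. Thus $n\le2q^{r+1}+1\le q^{r+2}$.
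\end{proof}

\section{Asymptotics of the adversarial game\label{sec:det}}

In this section $n$ is large and $L^{25}\le k\le n$. The {\em range} of
an item is the set of ranks that it takes in consistent orders. It is
an interval, and it can only shrink as the game goes on. We say that a
position is {\em $w$-narrow} if every rank lies in at most $w$ ranges,
and every range has at most $kw/4$ ranks. The initial position is
$n$-narrow.

Paul will divide $w$ by almost $k$ every two rounds. The first round
shortens the long ranges by using pivots, as in the multiway quicksort
of \cite{BG90}, and at the same time covers the items near any rank by
few chains. The second round ties these chains together along an
expander. Combining expansion with transitivity is a familiar method
for sorting in rounds \cite{P87,AA88}. Here it is applied to short
blocks of a chain, since a block, unlike a single item, can take part
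in several heats at once. To pass from expansion to ranges we use the
following result of \cite{F06}.

\begin{thm}[Fox]\label{thm:fox}
There is a constant $c>0$ such that every poset with $N\ge2$ elements
has disjoint subsets $U,V$, each of size at least $cN/\log_2N$, for
which either every element of $U$ is below every element of $V$, or no
element of $U$ is comparable with any element of $V$.
\end{thm}

Fix an integer $w$ with $4L\le w\le n$, and put $h=\lceil36w/k\rceil$.
Cut the ranks into consecutive {\em segments}, numbered $1,2,\ldots$,
with between $3w$ and $6w$ ranks each. If $n<3w$, use a single segment.

\begin{lem}\label{lem:roundA}
From a $w$-narrow position, Paul can play a round after which\\
(i) every range lies in one segment or in two consecutive segments;
and\\
(ii) for each segment, the items whose ranges meet it are covered by at
most $2Lh$ heats of this round.
\end{lem}
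\begin{proof}
Call an item a {\em resident} of a segment if its range lies in that
segment. Each segment has at least $w$ residents. This is clear if
there is only one segment. Otherwise fix a consistent order. It places
at least $3w$ items in the segment, and at most $2w$ of them have a
range containing the first or the last rank of the segment.

A {\em window} of level $j\ge0$ is the union of the segments with
numbers in $(a2^j,(a+2)2^j]$, for some integer $a\ge0$. Assign each
item to a window of least level that contains its range. A window of
level $0$ receives at most $12w$ items. If an item is assigned to level
$j\ge1$, its range meets at least $2^{j-1}+2$ segments, and so contains
$2^{j-1}$ consecutive whole segments. One of these has a number
divisible by $2^{j-1}$, and a window of level $j$ has at most four such
segments. Hence that window receives at most $4w$ items. Moreover
$3w2^{j-1}\le kw/4$, so we need only the levels with $2^{j+1}\le k/3$.
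Each segment lies in at most $2L$ windows of these levels.

Give each of these windows $h$ heats. Into each heat put one resident
of every segment of its window, and call these items {\em pivots}. The
pivots can all be distinct, because $2Lh\le2L+72Lw/k\le w$. Spread the
non-pivots assigned to a window evenly over its heats. A heat then has
at most $k/3+\lceil12w/h\rceil\le k$ members.

After the round, a non-pivot is known to lie between the pivots of two
consecutive segments, or below the first pivot of its heat, or above
the last. Since its range lies in the window, (i) follows. The range of
every item, pivot or not, lies in the window of its heat, which gives
(ii).
\end{proof}

\begin{lem}\label{lem:roundB}
After the round of Lemma \ref{lem:roundA}, Paul can play one more round
after which every rank lies in $O(L^3h)$ ranges.
\end{lem}
\begin{proof}
Call the sorted heats of the preceding round {\em chains}. Let $Z_a$ be
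the set of items whose ranges, after that round, meet segment $a$. Then
$|Z_a|\le18w$, and $Z_a$ meets at most $2Lh$ chains. It meets each
chain in an interval, since both endpoints of the range increase along
a chain. Put $b=L+3$. Cut each of these intervals into {\em blocks} of
$2b$ consecutive items, leaving fewer than $2b$ items at its end. The
{\em delegates} of a block of $Z_a$ are the $b$ members whose positions
in the chain have the same parity as $a$. By Lemma
\ref{lem:roundA}(i), no item is a delegate for two values of $a$.

For each $a$, send the at most $9w$ delegates of $Z_a$ independently
and uniformly to $h$ new heats. Each heat has expected size at most
$k/4$, so with probability $1-o(1)$ none exceeds $k$. The probability
that the delegates of some $h$ blocks occupy at most $h/2$ heats is at
most $n^h2^h2^{-bh}\le1/4$. Paul fixes an assignment for which neither
failure occurs. Any two families of $h$ blocks of $Z_a$ then have
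delegates in a common heat. All other items run alone.

From now on comparabilities and ranges refer to the position after this
round. Put $u=2bh+8bLh=O(L^2h)$. We claim that
\begin{equation}\label{eqn:biclique}
\min\{|U|,|V|\}\le u
\end{equation}
whenever $U,V\subseteq Z_a$ are disjoint and no item of $U$ is
comparable with an item of $V$. An item lying between two items of $U$
is also incomparable with all of $V$. We may therefore enlarge $U$, and
then $V$, until each meets every chain in an interval. Such an interval
consists of whole blocks and at most $4b$ further items. If both sets
had more than $u$ items, each would contain $h$ blocks, and some item
of $U$ would have met some item of $V$. This proves
(\ref{eqn:biclique}).

Now let $\tau$ be a rank in segment $a$, and let $P\subseteq Z_a$ be
the set of items whose ranges contain $\tau$. If $X$ and $Y$ are the
sets of the first $\tau$ items in two consistent orders, then
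$X\setminus Y$ and $Y\setminus X$ are subsets of $P$ of equal size with
no comparabilities between them. So each has at most $u$ items. Fix
$X$. Given $i\in P$, take $Y$ from an order in which $i$ has rank
$\tau$. The items below $i$ and outside $X$ lie in $Y\setminus X$, and
the items above $i$ and inside $X$ lie in $X\setminus Y$. Thus in the
poset $P\setminus X$ no element has more than $u$ elements below it,
and in $P\cap X$ no element has more than $u$ elements above it. By
this and (\ref{eqn:biclique}), whichever alternative of Theorem
\ref{thm:fox} holds in either poset, one of the two sets has size at
most $u$. Hence $|P|=O(uL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
The lower bound follows from Lemma \ref{lem:shift}, since
$q\le40\sqrt k$.

For the upper bound, call the two rounds of Lemmas \ref{lem:roundA} and
\ref{lem:roundB} a {\em phase}. After a phase every range has at most
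$12w$ ranks. So a phase turns a $w$-narrow position into a $w'$-narrow
one, where $w'=\lceil C_0L^3(1+w/k)\rceil$ and $C_0\ge1$ is an absolute
constant. Put $\kappa=k/L^4$. For large $n$ we have $w'\ge4L$. We also
have $w'\le w/\kappa$ if $w\ge k$, and $w'\le L^4$ if $w\le k$.
Starting from $w=n$, Paul therefore reaches $w\le L^4$ within
$\lceil\log_\kappa(n/k)\rceil+1\le\log_\kappa n+1$ phases. One more
application of Lemma \ref{lem:roundA} leaves every range with at most
$12L^4\le k/4$ ranks. Paul takes any consistent order as his list and
finishes by Lemma \ref{lem:finish}. The total is at most
$2\log_\kappa n+5$ rounds.
\end{proof}

\section{Crowding in the randomized game\label{sec:crowd}}

Give the items independent uniform positions $x_1,\ldots,x_n\in[0,1]$,
and let Carole answer according to these. By averaging over Paul's
coins, it is enough to prove lower bounds for deterministic strategies
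in this setting. Let $I$ be a uniformly random item, independent of the
positions. Put
$$\lambda=\ln4k\qquad\mbox{and}\qquad p=1-1/\lambda.$$
Then $p>1/2$, $k^{1-p}\le e$ and $\lambda^{1/p}\le e\lambda$.

The {\em obstacles} of item $i$ at time $t$ are the points $0$ and $1$
and the positions of the other items that $i$ has met in the first $t$
rounds. Let $N_t(i,\delta)$ be the number of these within distance
$\delta$ of $x_i$.

\begin{defn}
A number $a$ is a {\em crowding bound} at time $t$ if
$$\Pr[N_t(I,\delta)\ge m]\ \le\ (a\delta/m)^p
\qquad\mbox{for all real }\delta,m>0.$$
\end{defn}

For instance, $4$ is a crowding bound at time $0$. To win, Paul must
bring an obstacle within $O(1/n)$ of most items. He can only do this by
predicting their positions, so we next measure how predictable a
position is.

Let $\mathcal F_{t,i}$ consist of the results of the first $t$ rounds
together with the positions of all items outside the heat $H$ in which
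$i$ ran in round $t$. (The heats of round $0$ are singletons.) Given
$\mathcal F_{t,i}$, the vector $(x_j)_{j\in H}$ is uniform on a convex
set $\Omega$. This set is defined by the announced order of $H$ and by
conditions $l_j<x_j<u_j$, where $l_j$ and $u_j$ are obstacles of $j$ at
time $t-1$ when $t\ge1$. Let $M_t(i)$ be the supremum of the
conditional density of $x_i$. Thus $M_0(i)=1$.

\begin{lem}[Growth of crowding]\label{lem:growth}
Suppose that $a$ is a crowding bound at time $t$, and that
$\Pr[M_t(I)>D]\le(s/D)^p$ for all $D>0$. Then
$\max\{8a,44\lambda ks\}$ is a crowding bound at time $t+1$.
\end{lem}
\begin{proof}
The items that $i$ meets for the first time in round $t+1$ lie outside
its heat of round $t$, so their identities and positions are determined
by $\mathcal F_{t,i}$. Let $N'$ be the number of them within $\delta$
of $x_i$. Its conditional expectation is at most $2k\delta M_t(i)$.
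Taking $i=I$,
$$\Pr[N'\ge m]\ \le\ \mathrm E\min\left\{1,\frac{2k\delta M_t(I)}m\right\}
\ \le\ \int_0^1\left(\frac{2k\delta s}{mv}\right)^pdv
\ \le\ \left(\frac{2e\lambda ks\delta}m\right)^p.$$
If $N_{t+1}(I,\delta)\ge m$, then $N_t(I,\delta)\ge m/2$ or
$N'\ge m/2$. The lemma follows, since $2\le4^p$ and $16e<44$.
\end{proof}

The next lemma is the source of the constant $4/3$. We slide a stretch
of about $m$ consecutive members of a heat. A longer stretch has more
freedom, but is more likely to be caught on an obstacle from an earlier
round. The device of deforming in two opposite directions, so that the
first-order changes of volume cancel, comes from proofs of the
Mermin--Wagner theorem; see Pfister \cite{P81} and, for hard
constraints, Richthammer \cite{R07}. We also use two standard facts. A
marginal of the uniform distribution on a convex set is log-concave,
and a log-concave density with supremum $M$ has variance at most
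$1/M^2$ \cite[Section 5]{LV07}.

\begin{lem}[Sliding]\label{lem:slide}
Let $t\ge1$, and let $a\ge b$ be crowding bounds at times $t$ and
$t-1$, respectively. Put $s=a^{2/3}b^{1/3}$. Then
$\Pr[M_t(I)>D]\le(2048s/D)^p$ for all $D>0$.
\end{lem}
\begin{proof}
Put $\delta=8/D$, $m=\lceil(a/b)^{2/3}\rceil$ and
$\ell=2\sqrt m\,\delta$. Call $i$ {\em free} if $N_t(i,\ell)<m$, and if
$N_{t-1}(j,\delta)=0$ for every $j$ that finished fewer than $m$ places
from $i$ in its heat of round $t$, including $j=i$. An item $j$ with
$N_{t-1}(j,\delta)\ge1$ violates the second condition for at most
$\min\{2m,k\}\le e(2m)^p$ items $i$. Since $a/\sqrt m\le s$ and
$mb\le2s$,
\begin{equation}\label{eqn:notFree}
\Pr[I\mbox{ is not free}]\ \le\ (2a\delta/\sqrt m)^p+e(2mb\delta)^p
\ \le\ 4(4s\delta)^p.
\end{equation}

Now fix $i$, condition on $\mathcal F_{t,i}$, and suppose that
$M_t(i)>D$. Let $J$ be the open interval of length $\delta$ centered at
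the conditional mean of $x_i$. By Chebyshev's inequality, $x_i\notin J$
has conditional probability at most $4/(D\delta)^2=1/16$. Let
$G\subseteq\Omega$ be the set on which $x_i\in J$ and $i$ is free. With
$\varphi(z)=\max\{0,1-|z|/\ell\}$, define maps $\Phi_+$ and $\Phi_-$ on
$G$ by
$$x_j\ \longmapsto\ x_j\pm\delta\varphi(x_j-x_i)\qquad(j\in H).$$
Since $\delta<\ell$, the function $z\mapsto z\pm\delta\varphi(z-x_i)$
is strictly increasing. So both maps preserve the order of $H$. They
are injective, because the image $x_i\pm\delta$ determines $x_i$, and
then the other coordinates. They move only items fewer than $m$ places
from $i$, and move these by at most $\delta$. As $i$ is free, both
images lie in $\Omega$.

Suppose $A$ members of $H$ lie in $(x_i-\ell,x_i)$ and $B$ lie in
$(x_i,x_i+\ell)$. The Jacobians of the two maps are
$(1\pm\delta/\ell)^A(1\mp\delta/\ell)^B$ almost everywhere. Their
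product is $(1-\frac1{4m})^{A+B}\ge3/4$, so their sum is at least
$\sqrt3$. Therefore
$$\mathrm{vol}\,\Phi_+(G)+\mathrm{vol}\,\Phi_-(G)\ \ge\ \mathrm{vol}\,G.$$
The two images are disjoint, and on both of them $x_i\notin J$. Thus
$G$ has conditional probability at most $1/16$, and $i$ is free with
conditional probability at most $1/8$. By (\ref{eqn:notFree}),
$\Pr[M_t(I)>D]\le8(4s\delta)^p\le(256s\delta)^p$, as required.
\end{proof}

\begin{lem}\label{lem:crowd}
There are absolute constants $C,C_1$ such that, with
$Q=Ck\lambda\ge256$, the following hold for every $t\ge0$.\\
(i) $4Q^{\gamma_t}$ is a crowding bound at time $t$.\\
(ii) $\Pr[M_t(I)>D]\le(C_1Q^{\gamma_{t+1}-1}/D)^p$ for all $D>0$.
\end{lem}
\begin{proof}
Both statements are clear for $t=0$. For (ii) with $t=1$, note that by
Stirling's formula the $j$th smallest of $h$ independent uniform
variables has density $O(h/\sqrt{\min\{j,h+1-j\}})$. Averaging over $j$
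gives $\mathrm EM_1(I)=O(\sqrt k)$. Now use Markov's inequality and
$\min\{1,z\}\le z^p$. For $t\ge2$, statement (ii) follows from (i) at
times $t$ and $t-1$, by Lemma \ref{lem:slide} and (\ref{eqn:gamma}),
provided $C_1\ge8192$. Finally, (i) and (ii) at time $t$ give (i) at
time $t+1$ by Lemma \ref{lem:growth}, provided $C\ge11C_1$. Here we use
$Q^{\gamma_{t+1}-\gamma_t}\ge Q^{1/2}\ge8$.
\end{proof}

\begin{lem}\label{lem:randLower}
With $Q$ as in Lemma \ref{lem:crowd}, $R_k(n)\ge\frac43\log_Qn-2$.
\end{lem}
\begin{proof}
We may assume $n\ge24$. Suppose Paul succeeds in $r$ rounds with
probability at least $2/3$. Given the results, all consistent orders
are equally likely, so with probability at least $1/2$ there are at
most $6$ of them. In that case at most $5$ adjacent pairs have not met.
At most $n/4$ of the gaps between adjacent positions exceed $4/n$, so
at least $n/2$ items then have $N_r(i,4/n)\ge1$. Lemma
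\ref{lem:crowd}(i) gives $1/4\le(16Q^{\gamma_r}/n)^p$. Hence
$n\le256Q^{\gamma_r}\le Q^{(3r+5)/4}$.
\end{proof}

\section{Asymptotics of the randomized game\label{sec:rand}}

We now show that the obstructions counted in Lemma \ref{lem:slide} do
stop the sliding. Paul cannot tell which earlier finishes were close,
but he does not need to. He chooses any consistent order under which
his random heats look statistically typical, and the close finishes
force this order to be nearly correct. This works for most of the
items, which we call the {\em front}. The remaining items are kept one
round behind with the help of pivots.

Throughout the section $n$ is large, $L^{25}\le k\le n$, and the true
order is fixed. Put $K=k/L^7\ge L^{18}$ and $\Lambda=L^2$. Let $E$ be a
real number with $n\le E\le nK$, and put
$$d_t=\lceil EK^{1-\gamma_{t+1}}\rceil.$$
We consider only rounds $t\ge1$ with $d_{t-1}\ge k$. There are fewer
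than $L$ of these. We call an event {\em almost certain} if it fails
with probability at most $n^{-10}$, and we will require $O(n^5)$ such
events in all. If an instruction cannot be carried out, Paul gives up.

{\em Front play}: The front $F_0$ consists of all the items, and any
list of it has error $d_0$. Before round $t$, Paul has a front
$F_{t-1}$ and a list of it with error $d=d_{t-1}$. The {\em cell} of an
integer $z$ is $\lceil z/d\rceil$, and the cell of an item is the cell
of its place in the list. For each integer $c$ within $\Lambda$ of the
cell of some item, Paul opens $\mu=\lceil2d/k\rceil$ heats with
{\em center} $c$. Each item of $F_{t-1}$ independently chooses a
uniform {\em offset} in $\{-\Lambda,\ldots,\Lambda\}$, adds it to its
cell, and joins a uniformly chosen heat with that center. The
{\em core} $C_t$ consists of the items whose offsets have absolute
value at most $\Lambda-5$. Each core item independently becomes a
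{\em pivot} with probability $1/L^2$. Let $P_t$ be the set of pivots,
and let $F_t=C_t\setminus P_t$.

A heat has expected size at most $d/\mu\le k/2$, so it almost certainly
has at most $k$ members. An item joins any given heat centered within
$\Lambda$ of its cell with probability $\rho_t$, where
\begin{equation}\label{eqn:rho}
\frac1{\rho_t}\ =\ (2\Lambda+1)\mu\ =\ \Theta\!\left(\frac{L^2d_{t-1}}k\right)
\ =\ \Theta\!\left(L^{-5}EK^{-\gamma_t}\right).
\end{equation}
Membership in $F_t$ and in $P_t$ depends only on an item's own offsets
and coins. An item lies in $F_t$ with probability at least $1-6/L$, and
in $P_t$ with probability at least $1/(2L^2)$. So almost certainly
\begin{equation}\label{eqn:dense}
|F_t|\ge n/2,\quad\mbox{and any $L^4$ consecutive items of the true
order include one of $P_t$.}
\end{equation}

For the next two lemmas let $t\ge2$, and write $F=F_{t-1}$,
$d=d_{t-1}$, $\rho=\rho_t$ and $\sigma=\rho_{t-1}$. Put
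$$s=\lceil L(\rho^2\sigma)^{-1/3}\rceil\qquad\mbox{and}\qquad
\ell=\lceil\rho s^2\rceil.$$
By (\ref{eqn:gammaBounds}) and (\ref{eqn:rho}), we have
$\rho/\sigma=\Omega(L^9)$, $1/\sigma=o(d)$ and $1/\sigma=o(n)$. It
follows that
\begin{equation}\label{eqn:scales}
\rho s=\Omega(L^4),\qquad L^3s=o(\ell),\qquad\ell=o(1/\sigma),\qquad
\ell s\sigma\ge L^3/\rho.
\end{equation}
Two items of $F$ form a {\em close pair} if they met in round $t-1$ and
their $F$-ranks differ by at most $s$. Both lemmas assume that the
lists used so far have the stated errors.

\begin{lem}\label{lem:close}
Almost certainly, every interval of $\ell$ consecutive $F$-ranks
contains at least $L^2/\rho$ disjoint close pairs.
\end{lem}
\begin{proof}
Condition on the play before round $t-1$. Fix $\ell$ items with
consecutive $F_{t-2}$-ranks, and take $\lfloor\ell/s\rfloor$ disjoint
runs of $s$ consecutive items among them. The ranks in a run meet at
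most two cells of round $t-1$. At least $1/(2\sigma)$ heats of that
round are centered within $\Lambda-6$ of both cells. Each item of the
run joins a given one of these heats and remains in $F$ with
probability $\sigma(1-L^{-2})$. Since $s\ge L$ and $s\sigma=o(1)$, at
least two items of the run do so with probability at least
$s^2\sigma^2/4$. The expected number of combinations of a run and a
heat for which this happens is therefore at least
$\ell s\sigma/10\ge L^3/(10\rho)$.

Regard these combinations as bins into which the items fall
independently. Increasing functions of the loads of distinct bins are
negatively associated, so the Chernoff bound applies to their sum
\cite{DR98}. With probability $1-\exp(-\Omega(L^3))$ we obtain at least
$L^2/\rho$ disjoint close pairs. Take a union bound over the choices of
the $\ell$ items. Finally, $\ell$ consecutive items of $F$ span at
least $\ell$ consecutive items of $F_{t-2}$, and differences of ranks
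do not increase on passing from $F_{t-2}$ to $F$.
\end{proof}

Let $x(i)$ denote the $F$-rank of $i$. The {\em interior} of a heat of
round $t$ is the set of ranks in $\{1,\ldots,|F|\}$ whose cells are
within $\Lambda-1$ of its center. Call a bijection
$y:F\to\{1,\ldots,|F|\}$ {\em plausible} if
\begin{enumerate}
\item[(P1)] it agrees with all results of the first $t$ rounds between
items of $F$;
\item[(P2)] $y(i)$ is within $d$ of the listed place of $i$, for each
$i\in F$;
\item[(P3)] for each front heat $H$ of round $t$ and each interval $Z$
in its interior,
$$\Big|\,|\{i\in H:y(i)\in Z\}|-\rho|Z|\,\Big|\ \le\ 20L\sqrt{1+\rho|Z|}.$$
\end{enumerate}
Paul can test these conditions. The true ranking $x$ satisfies (P1) and
(P2). An item whose $F$-rank is in the interior of $H$ has its own cell
within $\Lambda$ of the center, and so joins $H$ with probability
exactly $\rho$. By Bernstein's inequality, each condition in (P3)
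almost certainly holds for $x$. This remark applies also when $t=1$.

\begin{lem}[Rigidity]\label{lem:rigid}
Suppose that $|F|\ge n/2$ and that the conclusion of Lemma
\ref{lem:close} holds. Then almost certainly every plausible $y$
satisfies $y(i)<y(j)$ for all $i,j\in C_t$ with $x(j)-x(i)>L^3s$.
\end{lem}
\begin{proof}
Write $\Delta(i)=y(i)-x(i)$. We show first that $\Delta$ is nearly
constant along a short stretch of a heat, and then that the close pairs
carry this information from heat to heat. The random events involved do
not depend on $y$.

Fix an interval $Z$ of $\ell$ ranks. It meets at most two cells. Let
$\mathcal H$ be the set of heats of round $t$ centered within
$\Lambda-3$ of all the cells that $Z$ meets, and put $h=|\mathcal H|$.
Then $1/(2\rho)\le h\le1/\rho\le n$. An item with $x(i)\in Z$ joins
each heat of $\mathcal H$ with probability $\rho$. If it is a core
item, then its heat belongs to $\mathcal H$.

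{\bf Claim 1}. If $i,j\in H\in\mathcal H$ and $x(i),x(j)\in Z$, then
$|\Delta(i)-\Delta(j)|=O(Ls)$.

Say $x(i)<x(j)$. By (P2), $x$ and $y$ assign to any item ranks whose
cells differ by at most $2$. So the intervals $(x(i),x(j)]$ and
$(y(i),y(j)]$ both lie in the interior of $H$. By (P1), they contain
the same number of members of $H$ under $x$ and $y$, respectively. Put
$v=\rho(x(j)-x(i))$ and $v'=\rho(y(j)-y(i))$. Applying (P3) to $x$ and
to $y$ gives
$$|v-v'|\ \le\ 20L\left(\sqrt{1+v}+\sqrt{1+v'}\right).$$
Now $v\le\rho\ell=O(\rho^2s^2)$ and $L=o(\rho s)$. Hence
$v'=O(\rho^2s^2)$, and then $|v-v'|=O(L\rho s)$. Dividing by $\rho$
proves the claim.

Form a directed graph on $\mathcal H$ using the disjoint close pairs in
$Z$. For each such pair $i,j$ with $x(i)<x(j)$, draw an arc from the
heat of $i$ to the heat of $j$, provided both are in $\mathcal H$.

{\bf Claim 2}. Almost certainly there is a directed path of length at
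most $4L$ from any heat of $\mathcal H$ to any other.

Let $S,S'\subseteq\mathcal H$ be disjoint, with $1\le|S|=a\le h/2$ and
$|S'|\ge h-3a/2\ge h/4$. The pairs choose their heats independently, so
the probability of having no arc from $S$ to $S'$ is at most
$$\exp\left(-\frac{L^2}\rho\cdot\rho^2\cdot\frac{ah}4\right)
\ \le\ \exp(-L^2a/8).$$
There are at most $(h+1)^{2a}$ choices of $S$ and $S'$. So almost
certainly every nonempty $S$ with $|S|\le h/2$ has more than $|S|/2$
out-neighbors outside $S$, and likewise for in-neighbors. Within $2L$
steps any heat then reaches, and is reached from, more than half of
$\mathcal H$. This proves the claim.

If $i,j$ is a close pair with $x(i)<x(j)$, then $y(i)<y(j)$ by (P1),
and so $\Delta(j)\ge\Delta(i)-s$. Now let $i,j$ be any core items with
ranks in $Z$, and follow a path from the heat of $i$ to the heat of
$j$. Using this inequality on each arc and Claim 1 within each heat, we
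get $\Delta(j)\ge\Delta(i)-O(L^2s)$. Since $Z$ was arbitrary, the lemma
holds whenever $L^3s<x(j)-x(i)<\ell$.

Suppose finally that $x(j)-x(i)\ge\ell$. Almost certainly any $L$
consecutive items of $F$ include a core item. Choose a core item $i'$
with $\ell/3<x(i')-x(i)\le\ell/2$. By (\ref{eqn:scales}),
$y(i)<y(i')$, and $y(i')<y(j)$ follows by induction on the difference
of ranks.
\end{proof}

\begin{lem}\label{lem:front}
With probability $1-O(n^{-5})$, for every $t\ge1$ with $d_{t-1}\ge k$,
statement (\ref{eqn:dense}) holds and Paul has after round $t$ a list
of $C_t$ with error $d_t$.
\end{lem}
\begin{proof}
In round $1$ there is only one cell, so the interior of the heat of a
core item contains every rank. By (P3) for $x$, a core item $i$ that
finishes in position $j$ of its heat satisfies
$|j-\rho_1x(i)|\le20L\sqrt{1+\rho_1n}$. Paul lists $C_1$ by finishing
position, breaking ties arbitrarily. By (\ref{eqn:rho}) the error is
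$O(L\sqrt{E/\rho_1})=o(EK^{-1/2})$, which is less than $d_1$.

For $t\ge2$, Paul chooses any plausible $y$ and restricts it to $C_t$.
By Lemmas \ref{lem:close} and \ref{lem:rigid}, together with
(\ref{eqn:rho}) and (\ref{eqn:gamma}), the error is at most
$$L^3s\ =\ O\!\left(L^{-1}EK^{-(2\gamma_t+\gamma_{t-1})/3}\right)
\ =\ O(d_t/L).$$
In both cases the induced list of $F_t$ serves for the next round.
\end{proof}

It remains to look after the items that have left the front.

\begin{lem}\label{lem:follow}
Alongside front play, Paul can arrange that with probability
$1-O(n^{-5})$, for every $t\ge1$ with $d_{t-1}\ge k$, he has after
round $t+1$ a list of all the items with error $L^5d_t$.
\end{lem}
\begin{proof}
In this proof ranks are taken among all $n$ items. After round $t$,
Paul has a list of all the items with error $f=L^5d_{t-1}$. This is
trivial for $t=1$, and holds by induction otherwise. Cut that list into
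cells of $f$ places, and open $\nu=\lceil8f/k\rceil\le9f/k$ heats for
each cell in round $t+1$. Spread the items outside $C_t$ evenly over
the heats of their own cells. Each pivot in $P_t$ independently adds to
its cell a uniform offset in $\{-3,\ldots,3\}$, and joins a uniformly
chosen heat of the resulting cell if that cell exists. A heat has at
most $k/8+1$ non-pivots, and at most $k/8$ pivots in expectation, so
its size is almost certainly at most $k$. No item of $F_t$ is used, so
front play is not disturbed.

Put $z=L^4d_t\le f$, and let $i\notin C_t$ have rank greater than $z$.
By (\ref{eqn:dense}), the $z$ items just below $i$ include at least
$d_t$ pivots. These are listed within $3f$ places of $i$, so each joins
the heat of $i$ with probability $1/(7\nu)$. By
(\ref{eqn:gammaBounds}),
$$\frac{d_t}{7\nu}\ \ge\ \frac{kd_t}{63L^5d_{t-1}}\ =\ \Omega(L^2K^{1/6}),$$
so almost certainly at least one of them does.

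Paul starts from his list of $C_t$. He inserts each remaining item
directly after the nearest pivot below it in its heat, or at the
beginning if there is no such pivot. Each inserted item thus follows a
pivot at most $z$ ranks below it, or is placed at the beginning and has
rank at most $z$. By (\ref{eqn:dense}) and Lemma \ref{lem:front}, the
list of $C_t$ correctly orders any two items whose ranks differ by more
than $2z$. The new list therefore has error $3z\le L^5d_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
The lower bound is Lemma \ref{lem:randLower}. For the upper bound, let
$r\ge2$ be least such that $kK^{\gamma_r-1}\ge n$, and take
$E=kK^{\gamma_r-1}$. By (\ref{eqn:gammaBounds}), $n\le E\le nK$ and
$r\le\frac43\log_Kn+1$. Also $d_{r-1}=k$ and
$d_r\le\lceil k/\sqrt K\,\rceil$, so $L^5d_r\le k/4$. Paul uses front
play for $r$ rounds. By Lemma \ref{lem:follow}, after round $r+1$ he
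has a list of all the items with error $L^5d_r$. Lemma
\ref{lem:finish} ends the game in round $r+3$.
\end{proof}

\section{Exact exponents for a fixed number of rounds\label{sec:fixed}}

The sequence (\ref{eqn:gamma}) appears in both halves of the proof of
Theorem \ref{thm:rand}. As a result we can say how much Paul can learn
in any given number of rounds.

\begin{thm}\label{thm:fixed}
Fix $t\ge1$ and $\beta>\gamma_{t+1}$, and let
$n=\lfloor k^\beta\rfloor$ with $k\to\infty$. Let $d^*$ be the least
$d$ for which a randomized strategy, for every order, produces after
$t$ rounds a list of at least $n/2$ items that has error $d$ with
probability at least $2/3$. Then
$$d^*\ =\ n\,k^{1-\gamma_{t+1}+o(1)}.$$
In particular, one, two and three rounds reduce the error by the
factors $k^{1/2}$, $k^{4/3}$ and $k^{37/18}$, up to $k^{o(1)}$.
\end{thm}
\begin{proof}
The upper bound is Lemma \ref{lem:front} with $E=n$.

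For the lower bound we return to the setting of Section
\ref{sec:crowd}. Fix $0<\varepsilon<\beta-\gamma_{t+1}$, and put
$d=\lceil nk^{1-\gamma_{t+1}-\varepsilon}\rceil$, so that $d\ge k$ for
large $k$. Let $F$ be the set of listed items. For $i\in F$, look in
each direction along the list for the nearest item that is more than
$2d$ places from $i$ and did not run with $i$ in round $t$. Let $W_i$
be the interval between the positions of these two items, using $0$ or
$1$ in place of an item that does not exist. Then $W_i$ is determined
by $\mathcal F_{t,i}$.

Suppose the list has error $d$. Then $x_i\in W_i$, and the endpoints of
$W_i$ are within $4d+k\le5d$ of $i$ in $F$-rank. So almost every point
of $[0,1]$ lies in at most $10d$ of the intervals, and their total
length is at most $10d$. At least $n/4$ listed items therefore have
$|W_i|\le40d/n$. It follows that for every $D>0$,
$$\tfrac14\Pr[\mbox{the list has error }d]\ \le\
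\Pr[M_t(I)>D]+\frac{40dD}n.$$
Take $D=k^{\gamma_{t+1}-1+\varepsilon/2}$. By Lemma
\ref{lem:crowd}(ii), the right side tends to $0$. Hence $d^*>d$ for
large $k$.
\end{proof}

We close with the cases that our arguments do not settle. The lower
bounds in Theorems \ref{thm:det} and \ref{thm:rand} hold for all $k$,
and they show that the counting bound is not attained when $k$ is a
large constant. The matching strategies lose a power of $\log n$ in
each round. So the leading constants remain undetermined when $k$ is at
most polylogarithmic in $n$, and in particular when $k=2$. For sorting
networks, Theorem \ref{thm:det} shows that the constant $2$ of
\cite{DKP23} does not depend on the wiring being fixed. It also shows
that for $k\ge(\log n)^{\omega(1)}$, any proof of a larger constant
must use the fixed wiring.

\end{document}
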